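\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\HH}{\mathcal{H}}

\title{Tail of the two-time KPZ height distribution:\\ general initial conditions and an optimal uniform error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the joint distribution of the heights of a one-dimensional Kardar-Parisi-Zhang (KPZ) interface at two times $t_1<t_2$, when the earlier scaled height $\sigma_1$ is large. For the droplet, de Nardis and Le Doussal obtained a formula for this tail by the replica method and recovered it from Johansson's exact result. Here we give a new formula of the same complexity, valid for every deterministic initial condition with at most linear growth. We prove that its error is at most $e^{-\frac83\sigma_1^{3/2}+O(\sigma_1^{1/2})}$, uniformly in the later time and the later height. It is the first term of a convergent expansion whose remainders are all bounded in the same uniform way. For the droplet the error never exceeds the second-order term of the Fredholm series of the Tracy-Widom distribution, whatever the value of $\sigma_1$, and the constant in this bound is optimal. We also compute the leading error of the replica formula, which is exponentially larger than was stated.
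\end{abstract}

\section{Introduction}

An interface which advances under local random rules roughens as it moves. In one dimension its large scale fluctuations are shared by a wide family of systems, whose standard representative is the KPZ equation \cite{KPZ}
\[
\partial_t h=\partial_x^2h+(\partial_xh)^2+\sqrt2\,\eta ,
\]
with $\eta$ a space-time white noise. At late times the height fluctuates by $t^{1/3}$ over distances $t^{2/3}$, and the rescaled field converges \cite{QS,Wu} to the KPZ fixed point \cite{MQR}. Its law at one time is a Fredholm determinant. Its law at two times, which describes the memory of the interface and can be measured in experiments \cite{DLT}, is much less transparent.

Let $H_1,H_2$ be the heights above the origin at times $t_1$ and $t_2=(1+\Delta)t_1$, and let
\begin{equation}\label{JCDF}
\mathcal P=\Prob(H_1\le s_1,H_2\le s_2),\qquad s_i=t_i^{1/3}\sigma_i ,
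\end{equation}
be their joint cumulative distribution function (JCDF). For the droplet initial condition, de Nardis and Le Doussal \cite{DL1} used the replica Bethe ansatz to obtain an approximation $\mathcal P^{(1)}$ at large $\sigma_1$. In \cite{DL2} they showed that it coincides with the first term of a formal expansion of Johansson's exact formula \cite{J1}, and concluded that, at fixed $\Delta$ and fixed scaled height difference,
\begin{equation}\label{claim}
\mathcal P=\mathcal P^{(1)}+O(e^{-\frac83\sigma_1^{3/2}}).
\end{equation}

Since then, exact multi-time formulas have been found for the droplet \cite{JR,Liu}, the flat \cite{Liu} and all compactly supported \cite{LL} initial conditions, and the limits of large and small $\Delta$ have been analysed \cite{J2}. These formulas are contour integrals of Fredholm determinants with block kernels. The closest rigorous result on the tail is that of Nissim and Zhang \cite{NZ}. For the droplet, at fixed times and fixed height difference, they expand the conditional law of $H_2-H_1$ in powers of $\sigma_1^{-1/2}$, with an error $O(\sigma_1^{-3/2})$. Scaling limits under the same conditioning were obtained in other regions of space-time \cite{LW,LZ,LLY} and in last passage percolation \cite{BT,DS}. To our knowledge, no tail formula was known to have the accuracy \eqref{claim}, or an error bound uniform in $\Delta$.

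In this paper we obtain such a formula for a general initial condition. It reads
\begin{equation}\label{main}
\Prob(H_1>s_1,\,H_2\le s_2)\simeq G_1:=\Det(W'W)\,\Tr\Big[A\big(I-W(W'W)^{-1}W'\big)\Big].
\end{equation}
Here $A$ is the kernel of the one-time distribution at $t_1$, and $W,W'$ are Airy propagators from $t_1$ to $t_2$, from which a term scattered by the initial condition has been subtracted. We prove three statements.
\begin{enumerate}
\item The error in \eqref{main} is bounded by a quantity which \emph{does not depend on $t_2$ or $s_2$}, and which decays at least with the exponent $\frac83$. The same holds, with exponent $\frac43(n+1)$, after $n$ terms of a convergent expansion.
\item For even initial conditions the bound takes a much sharper form. For the droplet it is $\frac12[(\Tr A)^2-\Tr A^2]\Prob(H_2\le s_2)$, for all values of the parameters, with optimal constant.
\item The replica formula corresponds to omitting the subtraction in $W$. We compute the effect of this omission, and find that the error estimate in \eqref{claim} fails for every $\Delta>0$.
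\end{enumerate}
Our starting point is the exact formula of Liao and Liu \cite{LL}. The replica method is not used.

\section{KPZ fixed point and one-time statistics of the height}\label{sec:one}

The initial condition is an upper semicontinuous function $h_0:\mathbb R\to[-\infty,\infty)$, not identically $-\infty$, such that
\begin{equation}\label{growth}
h_0(x)\le b+c|x|\qquad\text{for some } b,c\ge0 .
\end{equation}
The droplet is $h_0(0)=0$ and $h_0=-\infty$ elsewhere. The flat case is $h_0=0$. As a space-time field, the KPZ fixed point is given in terms of the directed landscape $\mathcal L$ by \cite{DOV,NQR}
\begin{equation}\label{var}
h(x,t)=\sup_y\,[h_0(y)+\mathcal L(y,0;x,t)].
\end{equation}
We set $H_i=h(0,t_i)$, and postpone other observation points to Section~\ref{sec:X}.

We recall the one-time law in a form suited to our purpose. Let
\begin{equation}\label{at}
a_t(y;x)=\int\frac{d\eta}{2\pi i}\,e^{t\eta^3/3-x\eta^2-y\eta},\qquad a_t(y)=a_t(y;0)=t^{-1/3}\Ai(t^{-1/3}y),
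\end{equation}
where the contour goes from $\infty e^{-i\pi/4}$ to $\infty e^{i\pi/4}$. Convolution with $a_t$ is the Fourier multiplier $e^{itk^3/3}$, so these convolutions are unitary on $L^2(\mathbb R)$ and $a_t*a_{t'}=a_{t+t'}$. Let $B$ be a Brownian motion with variance $2x$ started at $w$, and let $\tau_\pm=\inf\{x\ge0:B(x)\le h_0(\pm x)\}$. For $i=1,2$ define operators from $\HH=L^2(0,\infty)$ to $L^2(\mathbb R)$ by
\begin{equation}\label{JT}
J_i(w,v)=a_{t_i}(s_i+v-w),\qquad
T_i^\pm(w,v)=\mathbb E_w\big[a_{t_i}(s_i+v-B(\tau_\pm);\tau_\pm)\,\mathbf 1_{\tau_\pm<\infty}\big],
\end{equation}
and put $\Theta_i^\pm=J_i-T_i^\pm$. The $J_i$ are isometries. The $T_i^\pm$ are trace class (Appendix~\ref{app:est}), hence so are the four operators on $\HH$
\begin{equation}\label{Kij}
K_{ij}=J_i^*J_j-(\Theta_i^-)^*\Theta_j^+=J_i^*T_j^++(T_i^-)^*J_j-(T_i^-)^*T_j^+ .
\end{equation}
The formula of Matetski, Quastel and Remenik \cite{MQR} is
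\begin{equation}\label{onept}
\Prob(H_i\le s_i)=\Det(I-K_{ii})=\Det\big((\Theta_i^-)^*\Theta_i^+\big).
\end{equation}
For the droplet it is the GUE Tracy-Widom distribution $F_2(\sigma_i)=\Det(I-P_{\sigma_i}K_\Ai P_{\sigma_i})$, with $K_\Ai$ the Airy kernel and $P_\sigma$ the projector on $[\sigma,\infty)$. As in \cite{DL2} we write $F_2^{(1)}(\sigma)=1-\Tr P_\sigma K_\Ai$ for its tail approximation.

Our error bounds involve the following quantities, all attached to the first time:
\begin{equation}\label{ek}
A=K_{11},\qquad e_k=\|\Lambda^kA\|_1,\qquad \theta=\max_\pm\|T_1^\pm\|_1 .
\end{equation}
Here $\|\cdot\|_1$ is the trace norm (see \cite{Simon} for the standard facts on determinants used below). Thus $e_k$ is the $k$-th elementary symmetric function of the singular values of $A$, so that $e_k\le e_1^k/k!$ and $e_{j+k}\le e_je_k$. When $A\ge0$, the Fredholm series of \eqref{onept} is $1-e_1+e_2-\dots$. We show in Appendix~\ref{app:est} that, as $\sigma_1\to+\infty$,
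\begin{equation}\label{sizes}
\theta\le e^{-\frac23\sigma_1^{3/2}+O(\sigma_1^{1/2})},\qquad e_1\le e^{-\frac43\sigma_1^{3/2}+O(\sigma_1^{1/2})},
\end{equation}
with constants depending only on $b$, $c$ and $t_1$.

\section{Tail of the two-time joint distribution}\label{sec:results}

\subsection{Definitions and scaled variables}

Let $t_{21}=t_2-t_1>0$, $s_{21}=s_2-s_1$ and $\sigma=s_{21}/t_{21}^{1/3}$, so that $\sigma_2=(\sigma_1+\Delta^{1/3}\sigma)/(1+\Delta)^{1/3}$. Since the law of $H_2$ is known, it suffices to study
\begin{equation}
G=\Prob(H_1>s_1,\,H_2\le s_2)=\Prob(H_2\le s_2)-\mathcal P .
\end{equation}
The free propagator between the two times is $V=J_1^*J_2$. By the group property and unitarity,
\begin{equation}\label{V}
V(y,v)=a_{t_{21}}(s_{21}+v-y),\qquad V^*V=I-K_0,
\end{equation}
where $K_0(v,v')=\int_0^\infty dy\,a_{t_{21}}(s_{21}+v+y)\,a_{t_{21}}(s_{21}+v'+y)$ is a rescaled copy of $P_\sigma K_\Ai P_\sigma$. In particular $\Det(V^*V)=F_2(\sigma)$. The subtracted propagators in \eqref{main} are
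\begin{equation}\label{W}
W=V-K_{12}=(\Theta_1^-)^*\Theta_2^+,\qquad W'=V^*-K_{21}=(\Theta_2^-)^*\Theta_1^+ .
\end{equation}
By \eqref{V}, $W'W-I$ is trace class.

To define the higher terms, put $N_u=u(I-K_{22})+(1-u)W'W$ and introduce the entire function of two variables
\begin{equation}\label{d}
d(u,\mu)=\Det\left[\begin{pmatrix}I&0\\0&N_u\end{pmatrix}+\mu\begin{pmatrix}I\\-(1-u)W'\end{pmatrix}A\begin{pmatrix}I&W\end{pmatrix}\right]=\sum_{k\ge0}\mu^kd_k(u).
\end{equation}
Factoring out the first matrix, or taking the Schur complement of the upper left block, gives
\begin{align}
d(u,\mu)&=\Det N_u\;\Det\big(I+\mu A[I-(1-u)WN_u^{-1}W']\big)\label{da}\\
&=\Det(I+\mu A)\;\Det\big(u(I-K_{22})+(1-u)W'(I+\mu A)^{-1}W\big),\label{db}
\end{align}
whenever the inverses exist. For $k\ge1$ we define
\begin{equation}\label{Gk}
G_k=\oint_0\frac{du}{2\pi i}\,\frac{(1-u)^{k-1}}{u^k}\,d_k(u)=\frac1{(k-1)!}\,\partial_u^{k-1}\big[(1-u)^{k-1}d_k(u)\big]_{u=0}.
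\end{equation}
By \eqref{da}, $G_1=d_1(0)$ is the expression \eqref{main}. This also defines it when $W'W$ is not invertible.

\subsection{The tail and its error}

\paragraph{General initial condition.} \emph{For every $h_0$ as in Section~\ref{sec:one}, all $t_2>t_1>0$, all real $s_1,s_2$ and all $n\ge1$,}
\begin{equation}\label{R1}
\Big|G-\sum_{k=1}^nG_k\Big|\le M^{n+1}e^{Me_1}\,e_{n+1},\qquad M=e^{4(1+\theta)^2}.
\end{equation}
\emph{In particular, by \eqref{sizes}, as $\sigma_1\to+\infty$ at fixed $h_0$, $t_1$ and $n$,}
\begin{equation}\label{R1b}
\sup_{t_2>t_1,\ s_2\in\mathbb R}\Big|G-\sum_{k=1}^nG_k\Big|\le e^{-\frac43(n+1)\sigma_1^{3/2}+O(\sigma_1^{1/2})}.
\end{equation}
Keeping a single point $y$ in \eqref{var} shows that $\Prob(H_1>s_1)\ge e^{-\frac43\sigma_1^{3/2}-O(\sigma_1^{1/2})}$. Hence \eqref{main} gives the whole conditional distribution function of $H_2$, given $H_1>s_1$, to within $e^{-\frac43\sigma_1^{3/2}+O(\sigma_1^{1/2})}$, at every later time. The joint density is treated in Appendix~\ref{app:pdf}.

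\paragraph{Even initial condition.} If $h_0(x)=h_0(-x)$ then $\Theta_i^+=\Theta_i^-$, so $W'=W^*$ and $A$ is self-adjoint. Let $A_-\ge0$ be its negative part. \emph{For all $t_2>t_1>0$, all real $s_1,s_2$ and all $n\ge1$,}
\begin{equation}\label{R2}
\Big|G-\sum_{k=1}^nG_k\Big|\le\binom{n}{\lfloor n/2\rfloor}\,e^{2\Tr A_-}\,e_{n+1}\,\Prob(H_2\le s_2).
\end{equation}

\subsection{Droplet and flat initial conditions}

Both are scale invariant, so we set $t_1=1$. Then $V(y,v)=\Delta^{-1/3}\Ai(\sigma+\Delta^{-1/3}(v-y))$.

\paragraph{Droplet.} Here $T_i^\pm=\mathbf 1_{w\le0}J_i$. Thus $A(y,y')=K_\Ai(\sigma_1+y,\sigma_1+y')$, which is a positive operator, and
\begin{equation}\label{Wdrop}
W(y,v)=V(y,v)-\frac1{(1+\Delta)^{1/3}}\int_0^\infty dw\,\Ai(\sigma_1+y+w)\,\Ai\Big(\sigma_2+\frac{v+w}{(1+\Delta)^{1/3}}\Big).
\end{equation}
For $n=1$, \eqref{R2} says that for all $\sigma_1$, $\sigma_2$ and $\Delta$
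\begin{equation}\label{Rdrop}
\big|\mathcal P-F_2(\sigma_2)+G_1\big|\le F_2(\sigma_2)\,e_2,\qquad e_2=\tfrac12\big[(\Tr A)^2-\Tr A^2\big].
\end{equation}
We check in Section~\ref{sec:replica} that
\begin{equation}\label{e2}
e_2\sim\frac{e^{-\frac83\sigma_1^{3/2}}}{2^{14}\pi^2\sigma_1^6},\qquad\sigma_1\to+\infty .
\end{equation}

The constant in \eqref{Rdrop} cannot be lowered. Indeed, as $s_2\to+\infty$, $K_0$ and $K_{12}$ tend to zero in trace norm and $V^*$ tends to zero strongly, so $G_1\to\Tr A$. The left side of \eqref{Rdrop} then tends to $F_2(\sigma_1)-F_2^{(1)}(\sigma_1)$. Since the eigenvalues of $A$ lie in $[0,1]$, Bonferroni's inequality gives
\[
F_2(\sigma_1)-F_2^{(1)}(\sigma_1)\ge e_2-e_3\ge(1-e_1/3)\,e_2 ,
\]
and $e_1\to0$ at large $\sigma_1$. The same inequality shows that, for $e_1<3$, the two-time error is never more than $(1-e_1/3)^{-1}$ times the one-time error. The formula \eqref{main} is therefore accurate wherever $F_2^{(1)}(\sigma_1)$ is, which according to \cite{DL1,DL2} includes moderately negative $\sigma_1$.

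\paragraph{Flat.} For $w>0$ one has $\mathbb E_we^{-\eta^2\tau_\pm}=e^{-\eta w}$ when $|\arg\eta|\le\pi/4$. Hence $T_i^\pm(w,v)=J_i(-|w|,v)$, and $K_{ij}(y,v)=a_{t_i+t_j}(s_i+s_j+y+v)$. The tail is \eqref{main} with $W'=W^*$ and
\begin{equation}\label{Wflat}
\begin{aligned}
A(y,y')&=2^{-1/3}\Ai\big(2^{-1/3}(2\sigma_1+y+y')\big),\\
W(y,v)&=V(y,v)-\frac1{(2+\Delta)^{1/3}}\Ai\Big(\frac{2\sigma_1+\Delta^{1/3}\sigma+y+v}{(2+\Delta)^{1/3}}\Big).
\end{aligned}
\end{equation}
The subtracted term is a mirror image in the initial line. The bound \eqref{R2} applies, with $\Prob(H_2\le s_2)=F_1(2^{2/3}\sigma_2)$ the GOE Tracy-Widom distribution \cite{FS}.

\section{The full two-time joint distribution}\label{sec:exact}

The aim of this section is the identity $G=\sum_{k\ge1}G_k$.

\subsection{The formula of Liao and Liu}

We state the case of two points above the origin of \cite[Theorem 1.2, Definitions 2.1 and 2.2]{LL}. It assumes that $h_0=-\infty$ outside a compact set.

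In the right half-plane take three disjoint upward contours $\Gamma^{\rm out},\Gamma,\Gamma^{\rm in}$, ordered away from the imaginary axis, with asymptotic directions $\pm\pi/5$. Take three such contours in the left half-plane, with directions $\pm2\pi/3$. Points on the right are called $\eta$ and points on the left $\xi$. The variables $\eta_1,\xi_1$ of level 1 lie on the middle contours, with measure $d\zeta/2\pi i$. The variables $\eta_2,\xi_2$ of level 2 are integrated with
\[
\int dm(\zeta)=\frac1{1-z}\int_{\Gamma^{\rm in}}\frac{d\zeta}{2\pi i}-\frac z{1-z}\int_{\Gamma^{\rm out}}\frac{d\zeta}{2\pi i}.
\]
Let $f_1(\eta)=e^{t_1\eta^3/3-s_1\eta}$ and $f_2(\eta)=e^{t_{21}\eta^3/3-s_{21}\eta}$, extended to the left by $f_i(\xi)=f_i(-\xi)$. With $\psi_\pm(w,\eta)=\mathbb E_w[e^{\eta B(\tau_\pm)-\eta^2\tau_\pm}\mathbf 1_{\tau_\pm<\infty}]$, the initial condition enters through
\begin{equation}\label{chi}
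\chi(\eta,\xi)=\int_{\mathbb R}dw\,\big[e^{w\eta}\psi_+(w,-\xi)+\psi_-(w,\eta)e^{-w\xi}-\psi_-(w,\eta)\psi_+(w,-\xi)\big].
\end{equation}
On the contours this integral converges absolutely and is $O(e^{C|\eta|^2+C|\xi|^2})$ \cite[Proposition 2.3]{LL}. For $\zeta\in\{\xi_1,\eta_2\}$ of level $i$ and $\zeta'\in\{\eta_1,\xi_2\}$ of level $j$, put
\[
\mathcal C(\zeta,\zeta')=\frac{c_j\,f_i(\zeta)}{\zeta-\zeta'},\qquad c_1=1-z,\quad c_2=1-z^{-1},
\]
and let $\mathcal X(\zeta',\zeta)$ be diagonal in the levels, with\footnote{In the arXiv version of \cite{LL} the entry containing $\chi$ is printed with a plus sign. With all contours oriented upwards it must carry the sign shown here. This is the sign for which the droplet, $\chi=1/(\eta-\xi)$, gives back the formula of \cite{Liu}, as stated in \cite{LL}, and for which the one-point case is \eqref{onept} and not $\Det(I+K_{11})$.}
\[
\mathcal X(\eta_1,\xi_1)=-f_1(\eta_1)\chi(\eta_1,\xi_1),\qquad\mathcal X(\xi_2,\eta_2)=\frac{f_2(\xi_2)}{\eta_2-\xi_2}.
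\]
Then, integrating over a small circle,
\begin{equation}\label{LL}
\mathcal P=\oint_0\frac{dz}{2\pi i\,z(1-z)}\,D(z),\qquad D(z)=\Det(I-\mathcal C\mathcal X).
\end{equation}

\subsection{Reduction to the half-line}

Set $u=1/z$ and $\kappa=z-1=(1-u)/u$. We claim that
\begin{equation}\label{Dd}
D(z)=d(u,\kappa).
\end{equation}
The $f_i$ decay like $e^{-C|\zeta|^3}$ on the contours. After sharing these factors between adjacent kernels, which is a conjugation, all kernels below that involve a contour variable are Hilbert-Schmidt. We may therefore use $\Det(I-XY)=\Det(I-YX)$.

We first integrate out level 2. In $\mathcal X$, write $(\eta_2-\xi_2)^{-1}=\int_0^\infty dv\,e^{v(\xi_2-\eta_2)}$. The integral which then appears is, for $\eta\in\Gamma$,
\begin{equation}\label{res}
(1-z)\int dm(\eta_2)\,\frac{f_2(\eta_2)e^{-v\eta_2}}{\eta_2-\eta}=f_2(\eta)e^{-v\eta}+\kappa\int_0^\infty dy\,V(y,v)\,e^{-y\eta}.
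\end{equation}
To see this, move $\Gamma^{\rm in}$ onto $\Gamma^{\rm out}$. The residue at $\eta_2=\eta$ gives the first term, and leaves $1-z$ times the integral over $\Gamma^{\rm out}$. Deform that contour to a vertical line with $0<\operatorname{Re}\eta_2<\operatorname{Re}\eta$, and use $(\eta_2-\eta)^{-1}=-\int_0^\infty dy\,e^{y(\eta_2-\eta)}$. The integral over $\xi_2$ is the mirror image of \eqref{res}, with prefactor $c_2=-u(1-z)$. The double integral over $\xi_2$ and $\eta_2$ gives $K_0$, because the two weights in $dm$ add up to one.

Introduce the kernels
\[
r_i(v,\eta)=e^{t_i\eta^3/3-(s_i+v)\eta},\quad \ell_i(\xi,v)=r_i(v,-\xi),\quad r=\kappa V^*r_1+r_2,\quad \ell=\kappa\ell_1V+\ell_2 ,
\]
and let $Q=I-(1-u)K_0$. The block of $\mathcal C$ within level 1 is $\kappa\ell_1r_1$. We obtain
\begin{equation}\label{blocks}
D(z)=\Det\begin{pmatrix}I+\kappa\chi\ell_1r_1&-u\chi\ell\\-r&Q\end{pmatrix}
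=\Det\begin{pmatrix}I+\kappa r_1\chi\ell_1&-u\,r_1\chi\ell\\ \kappa\,r\chi\ell_1&Q-u\,r\chi\ell\end{pmatrix}.
\end{equation}
The second equality holds because, for generic $u$, both sides equal
\[
\Det Q\,\Det\big(I+\chi(\kappa\ell_1r_1-u\ell Q^{-1}r)\big).
\]
Inserting \eqref{chi} and comparing with \eqref{at}--\eqref{Kij} gives $r_i\chi\ell_j=K_{ij}$. With $L=I+\kappa A$ it follows that
\[
r_1\chi\ell=LV-W,\quad r\chi\ell_1=V^*L-W',\quad r\chi\ell=\kappa\,(\kappa V^*AV+V^*K_{12}+K_{21}V)+K_{22}.
\]
Moreover, by \eqref{W},
\[
(V^*L-W')L^{-1}(LV-W)=\kappa V^*AV+V^*K_{12}+K_{21}V-V^*V+W'L^{-1}W .
\]
Since $u\kappa=1-u$, the Schur complement of $L$ in the last matrix of \eqref{blocks} is
\[
Q-uK_{22}-(1-u)V^*V+(1-u)W'L^{-1}W=u(I-K_{22})+(1-u)W'L^{-1}W,
\]
where we used \eqref{V}. By \eqref{db} this proves \eqref{Dd} for generic $u$, hence for all $u\neq0,1$ by continuity.

We now remove the assumption of compact support. Replace $h_0$ by $-\infty$ outside $[-R,R]$ and let $R\to\infty$. By \eqref{var} the heights increase to $H_1$ and $H_2$, so the JCDF converges. By Appendix~\ref{app:est} the $K_{ij}$ converge in trace norm, so $d$ converges locally uniformly. Thus \eqref{LL}, with $D(z)=d(u,\kappa)$, holds under \eqref{growth} alone.

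Finally, expand $d(u,\kappa)$ as a Laurent series in $u$. By \eqref{LL}, $\mathcal P$ is the sum of the coefficients of the nonnegative powers. The sum of all coefficients is $d(1,0)=\Det(I-K_{22})=\Prob(H_2\le s_2)$. So $G$ is the sum of the coefficients of the negative powers. In other words
\begin{equation}\label{Glambda}
G=\mathcal G(1),\qquad\mathcal G(\lambda):=\oint_{|u|=1/2}\frac{du}{2\pi i}\,\frac{d(u,\lambda\kappa)}{1-u}=\sum_{k\ge1}\lambda^kG_k .
\end{equation}
The function $\mathcal G$ is entire. It has no constant term because $d_0$ is entire.

\section{Uniform bounds on the expansion}

\subsection{Summary}

A direct estimate of \eqref{d} would involve the trace norms of $K_0$, $K_{12}$ and $K_{22}$, and so would not be uniform in $t_2$ and $s_2$. We use instead the factorized forms in \eqref{onept} and \eqref{W}. We show below that, for every $h_0$,
\begin{equation}\label{rel1}
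|d_k(u)|\le e_k\,e^{4\theta+2\theta^2+3k(1+\theta)},\qquad|u|=1,
\end{equation}
and that, for even $h_0$ and $k\ge1$,
\begin{equation}\label{rel2}
\frac{|\mathcal G^{(k)}(\lambda)|}{k!}\le\binom{k-1}{\lfloor(k-1)/2\rfloor}e^{2\Tr A_-}\,e_k\,\Prob(H_2\le s_2),\qquad0\le\lambda\le1 .
\end{equation}
Inserting \eqref{rel1} in \eqref{Gk}, with $|1-u|\le2$, gives $|G_k|\le M^ke_k$. Summing over $k>n$ with $e_{n+1+j}\le e_{n+1}e_1^j/j!$ gives \eqref{R1}. Taylor's formula for $\mathcal G$ on $[0,1]$, together with \eqref{rel2} for $k=n+1$, gives \eqref{R2}.

\subsection{Proof of the two relations}

\subsubsection*{A determinant inequality.}

Let $X_\pm$ be bounded operators between two Hilbert spaces, and let $g=g_0+Z$ with $\|g_0\|\le1$ and $Z$ trace class. Suppose that $X_\pm^*X_\pm-I$ and $X_-^*gX_+-I$ are trace class. Then
\begin{equation}\label{CS}
|\Det(X_-^*gX_+)|\le\big[\Det(X_-^*X_-)\Det(X_+^*X_+)\big]^{1/2}e^{\|Z\|_1}.
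\end{equation}
If one of the $X_\pm^*X_\pm$ is not invertible, that $X_\pm$ has a kernel and both sides vanish. Otherwise write $X_\pm=U_\pm|X_\pm|$, with $U_\pm$ isometries. The factors $|X_\pm|$ produce the square root, and it remains to bound $\Det(U_-^*gU_+)$. This is a limit of determinants of finite-dimensional compressions. Each compression is a contraction plus a matrix $Z'$ with $\|Z'\|_1\le\|Z\|_1$. Let $z_j$ be the singular values of $Z'$. Hadamard's inequality, in the basis of its right singular vectors, bounds the determinant by $\prod_j(1+z_j)\le e^{\|Z\|_1}$.

\subsubsection*{Proof of relation \eqref{rel1}.}

Let $A=\sum_j\gamma_j|\phi_j\rangle\langle\phi'_j|$ be a singular value decomposition. For a set $S$ of $k$ indices, let $\phi_S,\phi'_S:\mathbb C^k\to\HH$ be the isometries with the corresponding columns. Expanding \eqref{da} in principal minors gives
\begin{equation}\label{minors}
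d_k(u)=\sum_{|S|=k}\Big(\prod_{j\in S}\gamma_j\Big)\Det\begin{pmatrix}\phi_S'^*\phi_S&\phi_S'^*W\\(1-u)W'\phi_S&N_u\end{pmatrix}.
\end{equation}
Both sides are continuous in the operator $N_u$ for the trace norm, so its invertibility is not needed. By \eqref{onept} and \eqref{W}, the matrix in \eqref{minors} is $X_-^*gX_+$, where
\[
X_\pm=\begin{pmatrix}I_k&0\\0&\Theta_2^\pm\end{pmatrix},\qquad
g=\begin{pmatrix}\phi_S'^*\phi_S&\phi_S'^*(\Theta_1^-)^*\\(1-u)\Theta_1^+\phi_S&u+(1-u)\Theta_1^+(\Theta_1^-)^*\end{pmatrix}.
\]
The second time now appears only in $X_\pm$. By \eqref{onept}, $\Det(X_\pm^*X_\pm)$ is the probability that $H_2\le s_2$ for the even initial condition $x\mapsto h_0(\pm|x|)$. If that function is identically $-\infty$, then $T_2^\pm=0$ and the determinant is $1$. In both cases it is at most $1$.

Take $g_0=\operatorname{diag}\big(\phi_S'^*\phi_S,\ u+(1-u)J_1J_1^*\big)$. For $|u|=1$ it is a contraction, since $J_1J_1^*$ is an orthogonal projector. We have $\|\Theta_1^+(\Theta_1^-)^*-J_1J_1^*\|_1\le2\theta+\theta^2$. The off-diagonal blocks of $g$ have rank at most $k$, and norms at most $1+\theta$ and $2(1+\theta)$. Hence
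\[
\|g-g_0\|_1\le4\theta+2\theta^2+3k(1+\theta).
\]
Applying \eqref{CS} to each term of \eqref{minors} gives \eqref{rel1}.

\subsubsection*{Proof of relation \eqref{rel2}.}

The argument adapts the classical fact that the number of points of a determinantal process with self-adjoint kernel is a sum of independent Bernoulli variables (see \cite{HKPV}).

Write $\Theta_i=\Theta_i^\pm$. If $I-K_{22}=\Theta_2^*\Theta_2$ is not invertible, then $\Theta_2$ has a kernel, $d$ vanishes identically by \eqref{db}, and there is nothing to prove. Otherwise $\Theta_2(I-K_{22})^{-1/2}$ is an isometry. Therefore $Y=W(I-K_{22})^{-1/2}$ satisfies
\begin{equation}\label{pos}
0\le YY^*\le\Theta_1^*\Theta_1=I-A ,
\end{equation}
and \eqref{db} becomes
\[
d(u,\mu)=\Prob(H_2\le s_2)\,\Det(I+\mu A)\,\Det\big(u+(1-u)Y^*(I+\mu A)^{-1}Y\big).
\]
Compress the last operator by orthogonal projectors $\pi_m$ of rank $m$ which increase to $I$. The product of the two determinants becomes $u^m\Det(I+\mu A+\kappa Y\pi_mY^*)$. It converges locally uniformly in $(u,\mu)$ as $m\to\infty$, as one sees by compressing the block form \eqref{d} with $W,W',K_{22}$ replaced by $Y,Y^*,0$. Hence $\mathcal G=\Prob(H_2\le s_2)\lim_m\mathcal G_m$, together with all derivatives, where
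\[
\mathcal G_m(\lambda)=\oint_{|u|=1/2}\frac{du}{2\pi i}\,\frac{u^m}{1-u}\Det(I+\kappa C_\lambda),\qquad C_\lambda=\lambda A+Y\pi_mY^* .
\]

Fix $\lambda\in[0,1]$. The operator $C_\lambda$ is self-adjoint and trace class. Let $p_j$ be its eigenvalues in a complete orthonormal eigenbasis. By \eqref{pos},
\[
-\lambda A_-\le C_\lambda\le I+(1-\lambda)A_- ,
\]
so the distance from $p_j$ to $[0,1]$ is at most the $j$-th diagonal entry of $A_-$. Consequently
\begin{equation}\label{l1}
\prod_j\big(|1-p_j|+|p_j|\big)=\prod_j\big(1+2\operatorname{dist}(p_j,[0,1])\big)\le e^{2\Tr A_-}.
\end{equation}
In the same basis, with $A_{SS}$ the principal submatrices of $A$,
\[
\frac1{k!}\partial_\lambda^k\Det(I+\kappa C_\lambda)=\kappa^k\sum_{|S|=k}\det A_{SS}\prod_{j\notin S}\Big(1-p_j+\frac{p_j}u\Big).
\]
By \eqref{l1}, each product is a series in $1/u$ whose coefficients have absolute sum at most $e^{2\Tr A_-}$. For any integer $l$,
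\[
\oint\frac{du}{2\pi i}\frac{\kappa^ku^l}{1-u}=\oint\frac{du}{2\pi i}\,(1-u)^{k-1}u^{l-k}
\]
is either zero or, up to sign, a binomial coefficient of order $k-1$. Finally $\sum_S|\det A_{SS}|\le e_k$, because these minors are the diagonal entries of $\Lambda^kA$ in an orthonormal basis. Multiplying the three bounds and letting $m\to\infty$ gives \eqref{rel2}.

\section{Comparison with the replica formula}\label{sec:replica}

\subsection{Summary}

We return to the droplet with $t_1=1$. Let $G^{\rm rep}$ be the expression \eqref{main} with $W,W'$ replaced by $V,V^*$:
\begin{equation}\label{Grep}
G^{\rm rep}=F_2(\sigma)\,\big(\Tr A-\Tr[V^*AV(I-K_0)^{-1}]\big).
\end{equation}
After rescaling all variables by $\Delta^{1/3}$ and shifting $v$ by $\sigma$, $K_0$ becomes $P_\sigma K_\Ai P_\sigma$, and $V^*AV$ becomes the operator $\Delta^{1/3}P_\sigma K^\Delta_{\sigma_1}P_\sigma$ of \cite{DL1,DL2}. The replica formula is thus $\mathcal P^{(1)}=F_2^{(1)}(\sigma_2)-G^{\rm rep}$, and
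\begin{equation}\label{diff}
\mathcal P-\mathcal P^{(1)}=\big[F_2(\sigma_2)-F_2^{(1)}(\sigma_2)\big]-\big[G-G^{\rm rep}\big].
\end{equation}
Let $\rho=(1+\Delta)^{-1/2}$. \emph{At fixed $\Delta>0$ and $\sigma\in\mathbb R$, as $\sigma_1\to+\infty$,}
\begin{equation}\label{R3}
G-G^{\rm rep}\sim\frac{1-\rho}{16\rho(1+\rho)^2}\;\frac{F_2(\sigma)\,q_{\rm HM}(\sigma)}{[\Delta(1+\Delta)]^{1/3}}\;\frac{\Ai(\sigma_1)^3\,\Ai(\sigma_2)}{\sigma_1^4}.
\end{equation}
Here $q_{\rm HM}(\sigma)=[(I-P_\sigma K_\Ai P_\sigma)^{-1}\Ai](\sigma)$ is the Hastings-McLeod solution of Painlev\'e II \cite{TW}, which is strictly positive \cite{HM}.

By \eqref{e2} at $\sigma_2$ and by \eqref{R3}, the two brackets in \eqref{diff} are of size
\[
e^{-(\frac83\rho+o(1))\sigma_1^{3/2}}\qquad\text{and}\qquad e^{-(2+\frac23\rho+o(1))\sigma_1^{3/2}}.
\]
The two exponents are distinct and smaller than $\frac83$, so \eqref{claim} does not hold. The first bracket depends only on $\sigma_2$ and is removed by restoring $F_2(\sigma_2)$. The second is a two-time effect, and is removed by the subtraction in \eqref{Wdrop}.

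The identification of the first-order term in \cite{DL2} is not affected. What fails is the assignment of the order $\Ai(\sigma_1)^2$ to all the perturbing kernels: one of the traces computed there equals $F_2^{(1)}(\sigma_2)-1$, which is much larger. The correction \eqref{R3} is still exponentially small relative to $G$, so it does not affect the expansion of \cite{NZ}.

\subsection{Proof of relations \eqref{e2} and \eqref{R3}}

Let $\alpha_i$ be the operator on $\HH$ with kernel $a_{t_i}(s_i+y+w)$. Then $A=\alpha_1^2$ and $K_{12}=\alpha_1\alpha_2$, and the Hilbert-Schmidt norm of $\alpha_i$ is $O(\Ai(\sigma_i))$. Both relations rest on the behaviour of
\[
\Phi=\alpha_1(y,w)\,\alpha_1(y',w')-\alpha_1(y',w)\,\alpha_1(y,w').
\]
Put $p=\sqrt{\sigma_1}$. The logarithm of the ratio of the two products in $\Phi$ is
\[
\int_{y'}^ydx\int_{w'}^wdx'\,(\ln\Ai)''(\sigma_1+x+x').
\]
At large $x$ one has $(\ln\Ai)'(x)=-\sqrt x-\frac1{4x}+O(x^{-5/2})$ and $(\ln\Ai)''(x)\sim-1/(2\sqrt x)$. Therefore, when the four variables are of order $1/p$,
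\begin{equation}\label{Phi}
\Phi=-(1+o(1))\,\Ai(\sigma_1)^2\,e^{-p(y+y'+w+w')}\,\frac{(y-y')(w-w')}{2p}.
\end{equation}
For all positive values of the variables, $|\Phi|$ is at most a constant times the modulus of the leading term. This follows from $\Ai(\sigma_1+x)\le\Ai(\sigma_1)e^{-px}$ and $|e^a-e^{a'}|\le|a-a'|\max(e^a,e^{a'})$. We may thus use dominated convergence after rescaling the variables by $1/p$.

\subsubsection*{Proof of relation \eqref{e2}.}

One has $e_2=\frac14\int\Phi^2$, and $\iint dy\,dy'\,(y-y')^2e^{-2p(y+y')}=1/(8p^4)$. Hence $e_2\sim\Ai(\sigma_1)^4/(2^{10}\sigma_1^5)$, which is \eqref{e2}.

\subsubsection*{Proof of relation \eqref{R3}.}

The operator $V$ does not depend on $\sigma_1$, and $V^*V$ is invertible. Put $U=(V^*V)^{-1}V^*$ and $\Pi=VU$. We expand \eqref{main} around $W=V$. To first order in $K_{12}$, the determinant changes by $-2F_2(\sigma)\Tr(K_{12}U)$. The projector $W(W^*W)^{-1}W^*$ changes by $-(I-\Pi)K_{12}U$ plus its adjoint. The remainder in $G_1$ is $O(\|A\|_1\|K_{12}\|_1^2)$. Together with \eqref{Rdrop} this gives
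\begin{equation}\label{lin}
G-G^{\rm rep}=-2F_2(\sigma)\,\Xi+O(\Ai(\sigma_1)^4),
\end{equation}
where, with $M_1=\alpha_1(I-\Pi)$ and $M_2=\alpha_2U$,
\[
\Xi=\Tr(\alpha_1M_1)\Tr(\alpha_1M_2)-\Tr(\alpha_1M_1\alpha_1M_2)=\int\Phi\;M_1(w,y)\,M_2(w',y').
\]

The function $V(y,\cdot)\in\HH$ depends continuously on $y$ and has norm $O((1+y)^{1/4})$. Use $\Pi=V(I-K_0)^{-1}V^*$ and $U=V^*+K_0(I-K_0)^{-1}V^*$. It follows that $\Pi$ and $U$ have continuous kernels of at most polynomial growth, and that $U(0,0)=\Delta^{-1/3}q_{\rm HM}(\sigma)$. The decay rate of $a_{t_2}(s_2+\cdot)$ is $\sqrt{s_2/t_2}\sim\rho p$. For variables of order $1/p$ we therefore have
\[
M_1(w,y)\sim\Ai(\sigma_1)\,e^{-p(w+y)},\qquad M_2(w',y')\sim a_{t_2}(s_2)\,U(0,0)\,\frac{e^{-\rho pw'}}{\rho p},
\]
the contribution of $\Pi$ to $M_1$ being smaller by a factor $1/p$. For all values of the variables, $M_1/\Ai(\sigma_1)$ and $pM_2/a_{t_2}(s_2)$ are bounded by fixed polynomials, so dominated convergence applies. The remaining integrals are
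\[
\iint dy\,dy'\,(y-y')e^{-2py-py'}=-\frac1{4p^3},\qquad
\iint dw\,dw'\,(w-w')e^{-2pw-(1+\rho)pw'}=-\frac{1-\rho}{4(1+\rho)^2p^3}.
\]
We obtain
\[
\Xi\sim-\frac{1-\rho}{32\rho(1+\rho)^2p^8}\,\Ai(\sigma_1)^3\,a_{t_2}(s_2)\,U(0,0).
\]
Now $a_{t_2}(s_2)=(1+\Delta)^{-1/3}\Ai(\sigma_2)$, and $\Ai(\sigma_1)/\Ai(\sigma_2)$ is exponentially small. The error term in \eqref{lin} is thus negligible, and \eqref{R3} follows.

\section{The case of different endpoints}\label{sec:X}

Suppose that the heights are measured at $(x_1,t_1)$ and $(x_2,t_2)$. Let $\nu=(x_2-x_1)/t_{21}$ and $x_0=x_1-\nu t_1$. By translation and shear invariance of the directed landscape \cite[Lemma 10.2]{DOV},
\[
\mathcal L(x_0+y,0;x_0+\nu t,t)\overset{\rm law}{=}\mathcal L(y,0;0,t)+2\nu y-\nu^2t ,
\]
jointly in $y$ and $t$. By \eqref{var}, the pair $h(x_i,t_i)+\nu^2t_i$, $i=1,2$, has the law of $(H_1,H_2)$ for the initial condition
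\[
\tilde h_0(y)=h_0(x_0+y)+2\nu y ,
\]
which again has at most linear growth. The formula \eqref{main} and the bound \eqref{R1} therefore hold for arbitrary endpoints. At fixed $x_1$, the estimate \eqref{R1b} is uniform in $x_2$, $t_2$ and $s_2$ as long as the velocity $\nu$ stays bounded. The sharper bound \eqref{R2} holds whenever $\tilde h_0$ is even, for instance for the droplet observed along any ray from the origin.

\section{Conclusion}

We have obtained the tail of the two-time KPZ distribution for any deterministic initial condition with at most linear growth. It is given by one Fredholm determinant and one trace, and its error is controlled by the first time alone. For the droplet it is as accurate as the tail approximation of the Tracy-Widom distribution, at every time ratio. The subtraction in $W$, absent from the replica formula, is needed to reach this accuracy.

Several questions remain. The constant $M$ in \eqref{R1} is far from optimal. For the joint density our estimate is not uniform in $\Delta$. Random initial conditions, such as the stationary one, can be treated by conditioning on $h_0$, but we have not evaluated the resulting average. We also do not know whether a uniform bound of this kind holds for three or more times.

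\appendix

\section{Estimates on the hitting operators}\label{app:est}

We drop the index $i$ and the sign $\pm$. Let $q\ge c+4$. In \eqref{at} use the rays $\eta=q+ke^{\pm i\pi/4}$, $k\ge0$. On them the real part of the exponent is
\[
\frac{tq^3}3-xq^2-yq+\frac1{\sqrt2}\Big[k(tq^2-2xq-y)-\frac{tk^3}3\Big].
\]
For $x=\tau$ and $y=s+v-B(\tau)$, upper semicontinuity gives $B(\tau)\le b+c\tau$, hence $-2xq-y\le b-s$. It follows that, for $m=0,1$,
\[
|\partial_v^mT(w,v)|\le C_0\,q\,e^{tq^3/3-q(s+v)}\,\mathbb E_w\big[e^{qB(\tau)-q^2\tau}\mathbf 1_{\tau<\infty}\big],
\]
where $C_0=\int_0^\infty dk\,(1+k)\exp\{[k(tq^2-s+b)-tk^3/3]/\sqrt2\}$. By optional stopping the expectation is at most $e^{qw}$. With $q'=q-c$ we also have
\[
qB(\tau)-q^2\tau=-q'B(\tau)-q'^2\tau+(q+q')(B(\tau)-c\tau),
\]
so it is also at most $e^{2qb-q'w}$. Therefore
\begin{equation}\label{Tbound}
|\partial_v^mT(w,v)|\le C_0\,q\,e^{tq^3/3-q(s+v)+2qb}\,e^{-(q-c)|w|}.
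\end{equation}

Write $T(w,v)=-\int_0^\infty dv'\,[e^{v'}\partial_{v'}T(w,v')]\,[e^{-v'}\mathbf 1_{v'>v}]$. This is a product of two Hilbert-Schmidt operators, so $T$ is trace class and $\|T\|_1\le\frac12\|e^v\partial_vT\|_{L^2}$. Truncating $h_0$ to $[-R,R]$ removes from the expectation the event $R<\tau<\infty$. The removed part and its derivative obey \eqref{Tbound} and tend to zero pointwise. Hence $T$, and with it each $K_{ij}$, converges in trace norm as $R\to\infty$.

Now take $t=t_1$, $s=s_1$ and $q=\sqrt{s_1/t_1}$. Then $C_0$ does not depend on $s_1$, and $tq^3/3-qs=-\frac23\sigma_1^{3/2}$. This gives the bound on $\theta$ in \eqref{sizes}. The same bound holds for $\|\omega T\|_1$, where $\omega(w)=e^{(q-c-1)|w|}$. On the vertical line $\operatorname{Re}\eta=\tilde q:=q-c-2$, \eqref{at} gives
\begin{equation}\label{Jbound}
|J(w,v)|\le(4\pi t\tilde q)^{-1/2}\,e^{t\tilde q^3/3-\tilde q(s+v-w)}.
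\end{equation}
Since $t\tilde q^3/3-\tilde qs=-\frac23\sigma_1^{3/2}+O(\sigma_1^{1/2})$, the Hilbert-Schmidt norm of $\omega^{-1}J$ obeys the same bound as $\theta$. Writing $J^*T=(\omega^{-1}J)^*(\omega T)$ in \eqref{Kij} gives the bound on $e_1$ in \eqref{sizes}.

\section{The joint probability density}\label{app:pdf}

The joint density of $(H_1,H_2)$ is $-\partial_{s_1}\partial_{s_2}G$. We show that, at fixed $t_1,t_2$ and for $\sigma$ in a bounded set, every derivative of $G-G_1$ in $s_1,s_2$ is at most $e^{-\frac83\sigma_1^{3/2}+O(\sigma_1^{1/2})}$ in modulus. The tail of the density is then $-\partial_{s_1}\partial_{s_2}G_1$, with this accuracy.

Let $s_1,s_2$ move in complex discs of radius one around their real values, and read adjoints as transposes. All kernels are analytic. The bounds \eqref{Tbound} and \eqref{Jbound} persist up to constants, since the integrands are multiplied by at most $e^{|\operatorname{Im}\eta|}$. Let $\Omega$ be multiplication by $e^v$ on $\HH$. The argument of Appendix~\ref{app:est} with $q=c+4$ shows that the $\|\Omega K_{ij}\Omega\|_1$ stay bounded as $\sigma_1\to+\infty$. With $q=\sqrt{\operatorname{Re}s_1/t_1}$ it shows that $\|\Omega A\Omega\|_1\le e^{-\frac43\sigma_1^{3/2}+O(\sigma_1^{1/2})}$.

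The line $\operatorname{Re}\eta=\frac12$ gives $|V(y,v)|\le Ce^{(y-v)/2}$, so $\Omega^{-1}V$ is uniformly bounded. So is $\|K_0\|_1$. Express $W'W$ as $I-K_0-V^*K_{12}-K_{21}V+K_{21}K_{12}$. In \eqref{d}, the factor $V$ then occurs only in the combinations $K_{i1}V$ and $V^*K_{1j}$, where it can be given the weight $\Omega^{-1}$. Thus $d$ is analytic in $s_1,s_2$, and for $|u|=1$
\[
|d(u,\mu)|\le Ce^{\varepsilon|\mu|},\qquad\varepsilon=e^{-\frac43\sigma_1^{3/2}+O(\sigma_1^{1/2})}.
\]
Cauchy's inequality on $|\mu|=1/\varepsilon$ gives $|d_k|\le C'\varepsilon^k$. Hence $\sum_{k\ge2}G_k$ is analytic and $O(\varepsilon^2)$ on the two discs. Cauchy's inequality in $s_1$ and $s_2$ gives the claim.

\end{document}
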